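\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Eh}{\widehat{\mathbf{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\textbf{No Loop Left Behind:}\\[2mm]
\Large\textbf{All Eight Dimensional Junction Vacua, Their Dualities and Their Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
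\maketitle

\noindent
We classify all configurations of $[p,q]$-7-branes and O7$^+$-planes on a sphere that cancel the
tadpole and have trivial total monodromy. Up to brane moves there are exactly four, so junctions
admit no 8d $\mathcal N=1$ branch beyond the known ones. We determine the duality group that brane
moves generate on each branch. The two branches of rank $(2,2)$ share their duality group and their
enhancement loci, while their gauge groups differ everywhere by a $\Z_2$ quotient. The boundaries of
the four branches consist of nine points and eight curves. Five of the points give the five known 9d
theories, and the other four describe circles with a holonomy. In particular, the limits with
$\mathfrak{sp}$ algebras, previously discarded, realize twisted affine algebras.

\tableofcontents

\section{Introduction}

With sixteen supercharges and at least eight non-compact dimensions, the string landscape is small
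enough that one may hope to describe it completely. It is therefore a natural first test of string
universality. In eight dimensions (8d), every known vacuum can be written as type IIB string theory
on a sphere with 7-branes \cite{Vafa}, where the gauge rank is lowered by O7$^+$-planes
\cite{Witten,deBoer,Frozen}. Swampland arguments point to the same data \cite{HV}.

The charged states of these vacua are junctions of strings and 5-branes \cite{Junctions,DHIZ}.
Cveti\v{c}, Dierigl, Lin and Zhang \cite{CDLZ} extended the junction rules to O7$^+$-planes, and
their rules have since received a top-down explanation \cite{FGS}. They found brane configurations
for all 8d vacua known at the time, of ranks $(2,18)$, $(2,10)$ and $(2,2)$, and computed the gauge
groups.\footnote{Rank $(a,r)$ means $a$ graviphotons and $r$ vector multiplets on the Coulomb branch.}
From affine brane stacks they obtained four 9d theories.

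This list turned out to be incomplete. Parra de Freitas \cite{PdF} observed that two frozen
singularities embed into the K3 lattice in two ways, so that there are two branches of rank $(2,2)$.
He also proposed a fifth 9d theory. Both new theories were constructed, by means of a discrete theta
angle, in \cite{MPdF}. These works, like the classification of moduli components of elliptic K3
surfaces \cite{Shimada}, start from holomorphic geometry or from a lattice embedding. The junction
construction imposes only a condition on monodromies, which could have further solutions.

The boundary of moduli space raises a second question. It is well understood in rank $(2,18)$
\cite{LLW}. With O7$^+$-planes, \cite{CDLZ} proposed that a 9d limit requires the plane to be frozen
inside an affine $\mathfrak e_8$ stack, and left a proof open. Later, Collazuol and Melnikov
\cite{CM} found twisted affine algebras in a limit of the CHL string, and pointed to their
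description by frozen singularities as an open problem.

In this work we settle both questions, taking the junction rules of \cite{CDLZ} as input.
We prove the following.
\begin{itemize}
\item[(I)] \emph{Up to brane moves there are exactly four consistent configurations: one without
O7$^+$-planes, one with a single plane, and two with two planes.}
\item[(II)] \emph{Let $\Lambda$ be the string junction lattice. Brane moves generate the whole group
$O^+(\Lambda)$ in ranks $(2,18)$ and $(2,10)$. On the two rank $(2,2)$ branches they generate
subgroups of index $2$ and $9$, both acting on the moduli as $(\Gamma_0(2)\times\Gamma_0(2))\rtimes\Z_2$.
The gauge group on the first of these branches is at every point a $\Z_2$ quotient of that on the
second.}
\item[(III)] \emph{The four branches have $1$, $2$, $3$ and $3$ boundary points, and two boundary
curves each. Every point is realized by an explicit loop junction. At exactly five points all
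O7$^+$-planes are absorbed into larger frozen lattices. At the other four, the towers of light
W-bosons are twisted or absent.}
\end{itemize}
The complete list of limits is Table \ref{tab:limits}. Its last column, which names the 9d theories,
also relies on established string dualities. The rest does not.

Some parts of these statements have precursors. Without O7$^+$-planes, (I) is the theorem of
Moishezon and Livn\'e \cite{Moishezon}, and for one plane it also follows from Orevkov's theorem on
positive 3-braids \cite{Orevkov}. Our proof treats all cases at once, and is needed for two planes.
The four charge lattices appear in \cite{Mikhailov,CDLZ,PdF}. The period space of rank $(2,10)$ is
that of Enriques surfaces (see \cite{CMW}), whose cusps were found by Sterk \cite{Sterk}. We
rederive them in order to determine their light states. To our knowledge, the completeness statement
for two planes, the comparison of the two rank $(2,2)$ branches, their full boundaries, and the
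junction derivation of the twisted towers are new.

In Section \ref{sec:junctions} we collect the junction rules. Section \ref{sec:8d} describes the four
branches, their dualities and the rank $(2,2)$ gauge groups. Section \ref{sec:9d} enumerates the limits
and resolves the status of the 9d freezing rule. The proof of (I) is given in Appendix
\ref{app:charts}, and the relation between brane moves and periods in Appendix \ref{app:periods}.

\section{Junctions in the presence of O7$^+$-planes}\label{sec:junctions}

\subsection{Configurations and brane moves}

We use the conventions of \cite{CDLZ}. An ordinary 7-brane $\bX_{[p,q]}$, with $p,q$ coprime, and an
O7$^+$-plane $\bO$ in its standard frame have monodromies
\begin{equation}
M_{[p,q]}=\begin{pmatrix}1+pq&-p^2\\ q^2&1-pq\end{pmatrix},\qquad
M_{\bO}=\begin{pmatrix}-1&4\\0&-1\end{pmatrix}=-M_{[1,0]}^4 .
\end{equation}
We abbreviate $\bA=\bX_{[1,0]}$, $\bB=\bX_{[1,-1]}$ and $\bC=\bX_{[1,1]}$.

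A \emph{configuration} is an ordered list of $24-10k$ ordinary branes and $k$ O7$^+$-planes, each in an
arbitrary $SL(2,\Z)$ frame, whose monodromies multiply from right to left to the identity. In
particular $k\le2$. Stacks are regarded as split into their constituents. The \emph{brane moves} are
generated by overall conjugations and by the exchanges of neighbors
\begin{equation}
(M_1,M_2)\ \longleftrightarrow\ (M_2,\,M_2M_1M_2^{-1}) .
\end{equation}
We call an equivalence class of configurations a \emph{branch}.

\subsection{The junction lattices}

Root lattices will be negative definite. We write $U$ for the hyperbolic plane and $N(2)$ for a
lattice $N$ with doubled pairing. We need two facts from \cite{DHIZ,CDLZ}.

First, for 24 ordinary branes, the junctions without asymptotic charge, modulo loops around all branes,
form the even unimodular lattice $L\cong\II_{2,18}$. It is the orthogonal complement of fiber and
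section in the second homology of the associated K3 manifold.

Second, $\bO$ has the monodromy of the $\mathfrak{so}_{16}$ stack $\bA^8\bB\bC$. A junction on this
stack has the form $w+a^p\omega_p+a^q\omega_q$. Here $w$ is a weight of $D_8$, and $\omega_p,\omega_q$
are loops around the stack, orthogonal to the weights, with asymptotic charges $(1,0)$ and $(0,1)$. The
prongs are integral exactly when $a^p,a^q\in\Z$ and the class of $w$ in $D_8^*/D_8=\{0,v,s,c\}$ is
related to $(a^p,a^q)$ mod 2 by
\begin{equation}\label{eq:classes}
(0,0)\mapsto0,\qquad (1,0)\mapsto v,\qquad (0,1)\mapsto s,\qquad(1,1)\mapsto c .
\end{equation}
Freezing the stack deletes $w$ and keeps the loops with their pairing. Five-branes may end on $\bO$
with any integer charge, and strings only with even charge.

Now unfreeze all planes of a configuration. Let $R=D_8^{\oplus k}\subset L$ be the resulting root
lattice, and $\bar R=(R\otimes\Q)\cap L$ its primitive closure. By \eqref{eq:classes}, string
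junctions are the unfrozen junctions with $w=0$, and 5-brane junctions are the projections of
arbitrary unfrozen junctions. Since $L$ is unimodular, the two lattices are
\begin{equation}
\Lambda=R^\perp\subset L\qquad\text{and}\qquad\Lambda^*,\qquad\text{with}\qquad
\cA:=\Lambda^*/\Lambda\cong\bar R^*/\bar R .
\end{equation}
The class of a 5-brane junction in $\cA$ is read off from its prongs on the planes via
\eqref{eq:classes}. Its norm is odd on $v$ and even on $s,c$, and distinct non-zero classes of one
$D_8$ pair to $\frac12$ mod $\Z$.

An element of $L$ lies in $\bar R$ when its projection is a loop around all branes with some rational
charge $x$. Pulling a loop across a brane of monodromy $M$ leaves a prong $(M-1)x$. As for the
fractional null junctions of \cite{FYY,CDLZ}, integrality of all prongs gives
\begin{equation}\label{eq:glue}
\bar R/R\cong\{x\in(\Q/\Z)^2 \text{ fixed by all monodromies}\}.
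\end{equation}
The matrix $M_\bO$ fixes exactly the classes $x=\frac12(a,b)$, and the prong left on $\bO$ is
\begin{equation}\label{eq:prong}
(M_\bO-1)x=(2b-a,-b)\equiv(a,b)\pmod 2 .
\end{equation}
The brane $\bX_{[p,q]}$ fixes such a non-zero class if and only if $(p,q)\equiv(a,b)$ mod 2.

\section{8d vacua and their dualities from brane moves}\label{sec:8d}

\subsection{The four branches}

All branches can be assembled from three ``halves'' with trivial monodromy,
\begin{equation}
\Eh_9=\bA^8\bB\bC^2\bX_{[3,1]},\qquad \bH=\bO\,\bC\,\bX_{[3,1]},\qquad
\bH'=\bO\,\bX_{[2,1]}\bX_{[4,1]} .
\end{equation}
The second is a frozen form of the first \cite{CDLZ}. The third is the conjugate of the second by
$\smat1101$. Statement (I) says that \emph{every configuration is equivalent to exactly one entry of
Table \ref{tab:branches}.}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|c|}\hline
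branch & rank & configuration & $\bar R$ & $\Lambda$ & $[O^+(\Lambda):\Gamma]$\\\hline\hline
$\cB_{18}$ & $(2,18)$ & $\Eh_9\Eh_9$ & $0$ & $\II_{2,18}$ & 1\\
$\cB_{10}$ & $(2,10)$ & $\bH\,\Eh_9$ & $D_8$ & $U\oplus U\oplus D_8$ & 1\\
$\cB_{2}$ & $(2,2)$ & $\bH\,\bH$ & $(D_8^2)^+$ & $U\oplus U(2)$ & 2\\
$\cB_{\theta}$ & $(2,2)$ & $\bH\,\bH'$ & $D_8^2$ & $U(2)\oplus U(2)$ & 9\\\hline
\end{tabular}
\caption{All branches. Here $(D_8^2)^+$ is $D_8\oplus D_8$ extended by the class $(s,s)$.}
\label{tab:branches}
\end{table}

Appendix \ref{app:charts} shows that there are at most $1,1,2$ branches for $k=0,1,2$. It remains to
separate the last two entries. The four ordinary branes of $\bH\bH$ all have charge $(1,1)$ mod 2. By
\eqref{eq:glue} and \eqref{eq:prong}, $\bar R/R=\Z_2$, with a generator that is a spinor of both
$D_8$'s. We name it $(s,s)$. The branes $\bC$ and $\bX_{[2,1]}$ in $\bH\bH'$ differ mod 2, so there
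$\bar R=R$. The same holds for $k=0,1$, since $\bA$ and $\bC$ generate $SL(2,\Z)$. Because
\eqref{eq:glue} is invariant under moves, this proves (I) and gives a simple test:
\begin{quote}
\emph{A configuration with two O7$^+$-planes lies on $\cB_2$ if its four ordinary branes have the same
charge mod 2, and on $\cB_\theta$ otherwise.}
\end{quote}
For example, the six rank $(2,2)$ configurations tabulated in \cite{CDLZ} fall three on each branch.

The lattices in the table follow from Nikulin's theorem \cite{Nikulin}: an even indefinite lattice with
$\cA\cong\Z_2^a$ and integer norms on $\cA$ is determined by $a$ and its signature. Here $a=0,2,2,4$.

\subsubsection*{Roots}

The positions of the branes are encoded in a period $\Omega$, which lies in one component $\cD$ of
\begin{equation}
\{[\Omega]\in\mathbb P(\Lambda\otimes\mathbb C):\ \Omega^2=0,\ \Omega\cdot\bar\Omega>0\}.
\end{equation}
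The volume of the sphere is a separate modulus, which plays no role below. The roots of $L$ orthogonal
to $\Omega$ form the unfrozen gauge algebra. A factor $D_8\subset R$ cannot lie in an $E_8$ component,
and two factors cannot share a $D_n$ component, since $\bar R$ would then contain a class of type
$(s,0)$ or $(v,v)$. So each factor lies in its own $D_{8+n}$, which freezes to $\mathfrak{sp}_n$.

The long roots of $\mathfrak{sp}_n$ are twice the projections of the roots $w+\lambda$ with $w$ a
vector weight of $D_8$. Conversely, any $\lambda\in\Lambda^*$ of norm $-1$ in the class of $w$ gives
such a root. The massless W-bosons at $\Omega$ are therefore the elements of $\Delta\cap\Omega^\perp$,
where
\begin{equation}\label{eq:roots}
\Delta=\{\alpha\in\Lambda:\alpha^2=-2\}\ \cup\
\{2\lambda:\lambda\in\Lambda^*,\ \lambda^2=-1,\ [\lambda]=v_j\text{ for some }j\}.
\end{equation}
Here $v_j$ is the class which is $v$ on the $j$-th plane and trivial on any other. On $\cB_2$ the second
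set is empty, because $v_j$ pairs non-integrally with $(s,s)$.

\subsection{Duality groups}

A sequence of moves which returns a configuration to itself acts on $\Lambda$. Let $\Gamma$ be the
group of isometries obtained in this way, and let $O^+$ denote the isometries preserving the
orientation of positive 2-planes. In Appendix \ref{app:periods} we show that
\begin{equation}\label{eq:Gamma}
\Gamma=\{g|_\Lambda:\ g\in O^+(L),\ g(R)=R\}.
\end{equation}
The moduli space of the branch is $\Gamma\backslash\cD$. We do not divide by reversals of the
orientation of the sphere.

An element of $O^+(\Lambda)$ extends to $L$ in this way exactly when its action on $\cA$ agrees with
that of an automorphism of $R$ preserving $\bar R$ \cite{Nikulin}. Modulo the Weyl group, the
automorphisms of $R$ are generated by $s\leftrightarrow c$ on each factor and by permutations of the
factors. We evaluate this condition on each branch.
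\begin{itemize}
\item On $\cB_{18}$ there is no condition. On $\cB_{10}$ the only non-trivial isometry of $\cA$ is
$s\leftrightarrow c$. In both cases $\Gamma=O^+(\Lambda)$.
\item On $\cB_2$ only the permutation preserves $(s,s)$. It acts trivially on $\cA$, whose non-zero
classes are $(s,0)\sim(0,s)$, $(v,v)$ and one class of odd norm. So $\Gamma$ is the kernel of the action
on $\cA$. The two even classes are exchanged by the reflection in a norm $-4$ vector of $U(2)$, so the
index is 2.
\item On $\cB_\theta$ we obtain a group of order 8 fixing $(v,v)$. The full isometry group
$O_4^+(\mathbb F_2)$ of $\cA$ has order 72 and is transitive on the nine non-zero even classes. Hence
$\Gamma$ is the stabilizer of $(v,v)$ in $O^+(\Lambda)$.
\end{itemize}

\subsection{The two rank $(2,2)$ branches}\label{sec:rank2}

Both branches can be described inside one lattice. Let $\MM\cong U\oplus U$ be the integer $2\times2$
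matrices with $x^2=-2\det x$, so that
\begin{equation}
x\cdot y=x_{12}y_{21}+x_{21}y_{12}-x_{11}y_{22}-x_{22}y_{11}.
\end{equation}
The group $O^+(\MM)$ is generated by transposition and by $x\mapsto axb^T$ with $a,b\in SL(2,\Z)$. It
acts on the period
\begin{equation}
\Omega=\begin{pmatrix}\tau_1\tau_2&\tau_1\\ \tau_2&1\end{pmatrix},\qquad \mathrm{Im}\,\tau_i>0,
\end{equation}
by exchange and by M\"obius transformations of $\tau_1,\tau_2$. Write $E_{ij}$ for the matrix units and
put $u=E_{11}$. Then
\begin{equation}\label{eq:models}
\Lambda_\theta\cong\MM(2),\qquad
\Lambda_2\cong\MM_0:=\{x\in\MM: x\cdot u\in2\Z\}=\{x: x_{22}\text{ even}\}.
\end{equation}
In both cases we can choose the identification such that $[u/2]=(v,v)$. For $\cB_2$ we use the
reflection above. For $\cB_\theta$ we use that $O^+(\MM)$ is transitive on the nine rank one matrices
mod 2, which also shows that $\Gamma$ has index 9.

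On $\cB_\theta$, the group $\Gamma$ is thus the stabilizer of $u$ mod 2 in $O^+(\MM)$. On $\cB_2$, an
isometry of $\MM_0$ acts trivially on $\cA$ exactly when it preserves the overlattice $\MM$. The
isometries of $\MM$ that preserve $\MM_0$ are again those fixing $u$ mod 2. On both branches, therefore,
\begin{equation}\label{eq:G02}
\Gamma=\big\langle\, x\mapsto x^T,\ \ x\mapsto axb^T\ \text{ with } a,b\in\Gamma_0(2)\,\big\rangle .
\end{equation}

The roots agree as well. On $\cB_2$ they are the vectors of norm $-2$ in $\MM_0$. On $\cB_\theta$ only
the second set in \eqref{eq:roots} occurs, and $(v,0),(0,v)$ are precisely the odd classes orthogonal to
$(v,v)$. In both cases
\begin{equation}\label{eq:rank2roots}
\Delta=\{x\in\MM:\det x=1,\ x_{22}\text{ even}\}=\Gamma_0(2)\,\epsilon,\qquad \epsilon=E_{12}-E_{21}.
\end{equation}
Since $\Omega\cdot\epsilon=\tau_2-\tau_1$, the root $a\epsilon$ is massless when $\tau_1=a\tau_2$. Up to
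$\Gamma$ there is one locus $\tau_1=\tau_2$ with algebra $\mathfrak{su}_2$. A second pair of roots
appears only at the elliptic point of $\Gamma_0(2)$, namely $\tau_1=\tau_2=\frac{1+i}2$, where
$\epsilon'=\smat1112$ also becomes massless.

\subsubsection*{Gauge groups}

The identity component of the gauge group, including graviphotons, is fixed by the character lattice
$\Lambda$ and the massless roots. It is insensitive to the scale of the pairing. The two branches have
the same roots, and character lattices $\MM_0\subset\MM$. Hence at every point
\begin{equation}\label{eq:quotient}
G_2=G_\theta/\Z_2 ,
\end{equation}
where the central $\Z_2$ acts on a charge $x$ by $(-1)^{x\cdot u}$. To make this explicit, take
\begin{equation}
e=\smat0101,\quad f=\smat0011,\quad e'=\smat1111,\quad f'=\smat000{-1}.
\end{equation}
These are hyperbolic bases of two orthogonal copies of $U$ which span $\MM$. They satisfy $\epsilon=e-f$
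and $\epsilon'=e'-f'$, so each copy is the character lattice of a $U(2)$ once its root is massless. All
four vectors pair oddly with $u$. On $\cB_\theta$ the gauge group is therefore $U(1)^4$ generically and
$U(2)\times U(1)^2$ on the enhancement locus. At the maximally enhanced point,
\begin{equation}
G_\theta=U(2)\times U(2),\qquad G_2=\frac{U(2)\times U(2)}{\langle(-1,-1)\rangle}.
\end{equation}
The second group agrees with the one computed in \cite{CDLZ}. The semisimple parts $SU(2)^2$ and $SO(4)$
agree with \cite{CDLZ,PdF}. This completes the proof of (II).

\section{9d vacua and twisted limits via loop junctions}\label{sec:9d}

The infinite distance limits of $\Gamma\backslash\cD$ are organized by its Baily--Borel boundary
\cite{Scattone}. Boundary points correspond to $\Gamma$-orbits of primitive isotropic vectors
$\delta\in\Lambda$, and boundary curves to orbits of primitive isotropic planes $P$. A point lies on a
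curve when some representative $\delta$ lies in $P$. Points describe the decompactification of one
circle, and curves that of a torus.

To approach a point, choose a rational isotropic $\delta^\vee$ with $\delta\cdot\delta^\vee=1$ and write
\begin{equation}
\Omega=\delta^\vee+z-\tfrac12z^2\,\delta,\qquad z=x+ity,\qquad y^2>0,\qquad t\to\infty,
\end{equation}
with $z$ orthogonal to $\delta$ and $\delta^\vee$. The BPS mass of a junction $j$ is proportional to
$|\Omega\cdot j|/(\Omega\cdot\bar\Omega)^{1/2}$, and $\Omega\cdot\bar\Omega=2t^2y^2$. It tends to zero
exactly when $j\cdot\delta=j\cdot y=0$. The towers of light W-bosons are thus
\begin{equation}\label{eq:light}
\Delta\cap\delta^\perp\cap y^\perp .
\end{equation}

We attach two invariants to $\delta$. Its divisibility $d$ is defined by $\delta\cdot\Lambda=d\Z$ and
equals 1 or 2. Its \emph{class} is $[\delta/d]\in\cA$. Next, let $R_\delta$ be the primitive closure of
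$R$ in $(\delta^\perp\cap L)/\Z\delta\cong\II_{1,17}$. A vector $r\in R\otimes\Q$ lies in $R_\delta$ if
and only if $r+t\delta\in L$ for some $t$, and then $t\delta\in\Lambda^*$. Hence
\begin{equation}\label{eq:Rdelta}
R_\delta=\bar R\ \text{ extended by the class of }\delta .
\end{equation}
We say that an O7$^+$ is \emph{absorbed} if its $D_8$ is not an irreducible component of the root system
of $R_\delta$. For a plane $P$, the lattice $(P^\perp\cap L)/P$ is even, unimodular and of rank 16. We
call the curve E or D according to whether it is $E_8^2$ or the $Spin(32)/\Z_2$ lattice $D_{16}^+$.

\subsection{Enumeration of the limits}

We now show that \emph{each branch has exactly one curve E and one curve D, and that the boundary points
are those of Table \ref{tab:limits}.}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c||l|}\hline
\# & branch & class & loop & $R_\delta$ & curves & 9d theory\\\hline\hline
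1 & $\cB_{18}$ & $0$ & $\delta_{(1,0)}$ & $0$ & E, D & rank $(1,17)$\\
2 & $\cB_{10}$ & $s$ & $\delta_{(3,1)}$ & $E_8$ & E & CHL\\
3 & $\cB_{2}$ & $(s,0)$ & $\delta_{(3,1)}$ & $E_8^2$ & E & Klein bottle\\
4 & $\cB_{2}$ & $(v,v)$ & $\delta_{\bO\bO}$ & $D_{16}^+$ & D & Dabholkar--Park\\
5 & $\cB_{\theta}$ & $(v,v)$ & $\delta_{\bO\bO}$ & $D_{16}$ & D & Dabholkar--Park with $\theta$\\\hline
6 & $\cB_{10}$ & $0$ & $\delta_{(1,0)}$ & $D_8$ & E, D & rank $(1,17)$, with holonomy\\
7 & $\cB_{\theta}$ & $(s,0)$ & $\delta_{(3,1)}$ & $E_8\oplus D_8$ & E & Klein bottle, with holonomy\\
8 & $\cB_{2}$ & $0$ & $\delta_{(1,0)}$ & $(D_8^2)^+$ & E, D & type II, with holonomy\\
9 & $\cB_{\theta}$ & $(s,s)$ & $\delta_{(1,0)}$ & $(D_8^2)^+$ & E, D & type II, with holonomy\\\hline
\end{tabular}
\caption{All boundary points. Classes are given up to automorphisms of $R$, and the loops are defined in
Section \ref{sec:loops}. All O7$^+$-planes are absorbed exactly in rows 1--5.}
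\label{tab:limits}
\end{table}

\subsubsection*{Rank $(2,18)$}

Any $\delta$ or $P$ splits off one or two copies of $U$ from the unimodular lattice $L$. The complement
is $\II_{1,17}$ in the first case, and $E_8^2$ or $D_{16}^+$ in the second. This gives the familiar
single point lying on two curves.

\subsubsection*{Rank $(2,10)$}

We use Eichler's criterion \cite{GHS}: in an even lattice containing $U\oplus U$, primitive vectors with
the same norm and class are related by $O^+$. The even classes are $0,s,c$, and $\Gamma$ exchanges the
last two. So there are two points, both of which are realized in Section \ref{sec:loops}.

If $\delta$ has class 0, then $\Lambda=U\oplus K$ with $\delta\in U$ and $K\cong U\oplus D_8$. This $K$ is
the even sublattice of the odd unimodular lattice $\mathrm I_{1,9}$, with orthogonal basis $e_0^2=1$ and
$e_1^2=\dots=e_9^2=-1$. The vectors of class $v$ are the odd vectors of $\mathrm I_{1,9}$. Vinberg
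\cite{Vinberg} showed that the reflections in vectors of norm $-1$ and $-2$ have as fundamental chamber a
simplex, with walls
\begin{equation}\label{eq:simple}
\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\le i\le8),\qquad \alpha_9=2e_9 .
\end{equation}
We have normalized these to lie in $\Delta$. The Dynkin diagram is the chain $\alpha_1,\dots,\alpha_9$,
with a double bond at the end and with $\alpha_0$ attached to $\alpha_3$. The simplex has two ideal
vertices, $3e_0-e_1-\dots-e_9$ and $e_0-e_1$, of divisibilities 2 and 1 in $K$.

For a plane $P$, the group $((P\otimes\Q)\cap\Lambda^*)/P$ is isotropic in $\cA$, so it has order at most
2. Hence $P$ contains a vector $\delta$ of class 0, and is spanned by $\delta$ and an isotropic vector of
$K$. The latter can be reflected to one of the two ideal vertices. The first resulting plane contains
vectors of both classes. It is of type E, because $R_\delta=E_8$ for class $s$. The second contains only
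class 0, so $D_8$ stays primitive in the rank 16 lattice. This is impossible in $E_8^2$, and the plane is
of type D.

\subsubsection*{Rank $(2,2)$}

Isotropic lines in $\MM$ are spanned by matrices $mn^T$ with $m,n\in\Z^2$ primitive. Isotropic planes are
obtained by fixing $m$ or $n$. The group $\Gamma_0(2)$ has two orbits on primitive vectors, represented
by $(1,0)$ and $(0,1)$. By \eqref{eq:G02} there are three orbits of lines, those of $E_{11}$, $E_{12}$ and
$E_{22}$. There are two orbits of planes. One contains lines of the first two kinds, and the other lines
of the last two kinds.

The classes follow from \eqref{eq:models}. On $\cB_\theta$, the class of $E_{11}$ is $(v,v)$. That of
$E_{12}$ is a different even class orthogonal to $(v,v)$, hence of type $(s,s)$. That of $E_{22}$ is not
orthogonal to $(v,v)$, hence of type $(s,0)$. On $\cB_2$ the primitive generators are $E_{11}$, $E_{12}$
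and $2E_{22}$, with classes $(v,v)$, $0$ and $(s,0)$. Equation \eqref{eq:Rdelta} then gives $R_\delta$.
The first plane contains $D_{16}$ in its rank 16 lattice and is of type D. The second contains $E_8$ and
is of type E.

The roots \eqref{eq:rank2roots} orthogonal to the three lines are
\begin{equation}\label{eq:rank2towers}
E_{11}:\ \ \pm\epsilon+nE_{11},\qquad\quad E_{12}:\ \ \text{none},\qquad\quad
E_{22}:\ \ \pm\epsilon+2nE_{22},\qquad n\in\Z .
\end{equation}
In the middle case $x_{21}=0$ would force $\det x$ to be even. Note that the precise duality group
matters here. Dividing by all of $O^+(\Lambda)$ would leave two points on $\cB_2$ and only one on
$\cB_\theta$.

\subsection{Loop junctions for all limits}\label{sec:loops}

For $a,b$ coprime, let $\delta_{(a,b)}$ be the loop of charge $(a,b)$ around the left half of a
configuration in Table \ref{tab:branches}. It is isotropic, and it pairs to $\pm(aq-bp)$ with a junction
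that carries charge $(p,q)$ from one half to the other. Each half can emit any integer 5-brane charge, so
the loop is primitive.

On $\cB_{18}$, $\cB_{10}$ and $\cB_2$, the string between the two branes $\bX_{[3,1]}$ pairs to $\pm1$ with
$\delta_{(1,0)}$, which therefore has class 0. If $(a,b)\equiv(1,1)$ mod 2, then pulling
$\frac12\delta_{(a,b)}$ through $\bH$ leaves integer prongs on the ordinary branes. By \eqref{eq:prong} it
leaves a spinor prong on the plane. This gives the classes of $\delta_{(3,1)}$ in the table. On
$\cB_\theta$, pulling $\frac12\delta_{(0,1)}$ through the right half $\bH'$ likewise leaves a spinor prong
on the second plane. So $\delta_{(1,0)}=\delta_{(1,1)}-\delta_{(0,1)}$ has a class of type $(s,s)$.

For the remaining two rows, consider
\begin{equation}\label{eq:OO}
\bO\,\bO\,\big(\bB\,\bC\,\bC\,\bX_{[3,1]}\big)\qquad\text{and}\qquad
\bO\,\bO\,\big(\bA\,\bX_{[2,-1]}\bC\,\bX_{[4,1]}\big).
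\end{equation}
The brackets are the affine stacks $\Eh_1$ and $\widehat{\tilde{\mathbf E}}_1$ of \cite{DHIZ}. Both have
monodromy $\smat1801=M_\bO^{-2}$. By the mod 2 test, the first configuration lies on $\cB_2$ and the second
on $\cB_\theta$. Let $\delta_{\bO\bO}$ be the loop of charge $(1,0)$ around the two planes. It pairs to
$\pm1$ with a 5-brane from $\bC$ to a plane, so it is primitive. Half of it has prongs $\pm(1,0)$ on the two
planes, so its class is $(v,v)$.

\subsection{The freezing rule in nine dimensions}

In a circle reduction without holonomy, the unit of Kaluza--Klein momentum is a primitive charge, and every
massless 9d W-boson comes with all momenta. The set $\Delta\cap\delta^\perp$ must then be invariant under
shifts by $\delta$. We claim that
\begin{quote}
\emph{$\Delta\cap\delta^\perp$ is non-empty and invariant under shifts by $\delta$ if and only if all
O7$^+$-planes are absorbed, that is, if and only if}
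\begin{equation}\label{eq:rule}
R_\delta\in\{0,\ E_8,\ E_8^2,\ D_{16}^+,\ D_{16}\}.
\end{equation}
\end{quote}
To see this, note that roots of norm $-2$ can always be shifted by $\delta$. In rows 1 and 2 there are such
roots orthogonal to $\delta$, and no others: in row 2 a long root cannot be orthogonal to $\delta$, since
$v$ and $s$ pair to $\frac12$. In row 6, the shift $\alpha_9+\delta$ is not a root, because
$\delta/2\notin\Lambda^*$. The other rows are read off from \eqref{eq:rank2towers}. The spacing of the tower
is $\delta$ in rows 3--5 and $2\delta$ in row 7, and there is no tower in rows 8 and 9. This completes the
proof of (III).

The five lattices \eqref{eq:rule} are those proposed in \cite{PdF} by extrapolation from lower dimensions.
Here they follow from monodromy data, together with the fact that the list is complete. Rows 1--4 are the
theories of \cite{AKP}, identified with brane configurations in \cite{CDLZ}. Row 5, the second configuration
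in \eqref{eq:OO}, is the theory with a discrete theta angle \cite{MPdF}.

For one O7$^+$-plane, \eqref{eq:rule} proves the freezing rule proposed in \cite{CDLZ}, provided it is
restricted to circles without holonomy. The configurations that this rule excludes are nevertheless genuine
limits, as we explain next.

\subsection{Twisted affine algebras}

Consider row 6, and take $y$ in the chamber \eqref{eq:simple}. The walls containing $y$ form a subdiagram $S$
of finite type, which generates the image of \eqref{eq:light} in $K$. Its components are simply laced, except
that a component containing $\alpha_9$ is of type $C_n$. Since $\delta\in\Lambda^*$ but
$\delta/2\notin\Lambda^*$, the light roots are
\begin{equation}\label{eq:twisted}
\{\alpha+m\delta:\ \alpha^2=-2\}\ \cup\ \{\beta+2m\delta:\ \beta^2=-4\},\qquad m\in\Z,
\end{equation}
with $\alpha,\beta$ running over the root system of $S$. For a component $C_n$ with $n\ge2$, these are the
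real roots of the twisted affine algebra $A_{2n-1}^{(2)}$ \cite{Kac}. This is the affinization of
$\mathfrak{su}_{2n}$ with an outer automorphism around the circle.

We can identify the 9d vacuum. The chamber of $\II_{1,17}$, which is the rank $(1,17)$ moduli space, has 19
walls \cite{Vinberg}. They form two affine $E_8$ diagrams, with nodes $r_0,\dots,r_8$ and $r_0',\dots,r_8'$,
whose affine nodes $r_8,r_8'$ are joined to a central node $r_9$. Let $\sigma$ be the symmetry
$r_i\leftrightarrow r_i'$. Comparing Gram matrices shows that
\begin{equation}
\alpha_i\mapsto\tfrac12(r_i+r_i')\quad(0\le i\le8),\qquad \alpha_9\mapsto r_9
\end{equation}
is an isometry from $K\otimes\mathbb R$ onto the $\sigma$-invariant subspace with doubled pairing. It maps the
chamber \eqref{eq:simple} onto the $\sigma$-invariant part of the larger chamber, wall by wall.

Thus $y$ determines a $\sigma$-symmetric 9d vacuum. A simply-laced component $\mathfrak g$ of $S$ unfolds to
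$\mathfrak g\oplus\mathfrak g$, and $C_n$ unfolds to $\mathfrak{su}_{2n}$. Put this vacuum on a circle with
holonomy $\sigma$, and let $\delta$ be half a unit of momentum. A pair of roots exchanged by $\sigma$ gives one
periodic and one antiperiodic field, hence a tower of spacing $\delta$. A root fixed by $\sigma$ gives a tower
of spacing $2\delta$. This is exactly \eqref{eq:twisted}.

The maximal enhancements are obtained by deleting one node of \eqref{eq:simple}, other than $\alpha_1$ or
$\alpha_9$. There are eight of them, and they unfold as
\begin{equation}\label{eq:eight}
\mathfrak e_n\oplus\mathfrak{sp}_{9-n}\quad\longrightarrow\quad
\mathfrak e_n\oplus\mathfrak e_n\oplus\mathfrak{su}_{18-2n},\qquad n\in\{0,1,3,4,\dots,8\}.
\end{equation}
Here $\mathfrak e_0=0$, $\mathfrak e_1=\mathfrak{su}_2$, $\mathfrak e_3=\mathfrak{su}_3\oplus\mathfrak{su}_2$,
$\mathfrak e_4=\mathfrak{su}_5$ and $\mathfrak e_5=\mathfrak{so}_{10}$. The left-hand sides are the
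configurations $\widehat{\mathfrak e}_n\oplus\mathfrak{so}_{34-2n}$ of \cite{CDLZ} with the O7$^+$ placed in the
orthogonal stack. They were discarded there, in part because they seemed to give $\mathfrak{sp}$ algebras in 9d.
We see that the 9d algebra is instead unitary. Row 6 lies on the curve E, where $\sigma$ exchanges the two
$\mathfrak e_8$ factors. It is thus the brane counterpart of the twist found on the worldsheet in \cite{CM}.

\subsection{The twisted limits of rank $(2,2)$}

To name rows 7--9 we use the known M-theory duals. The branch $\cB_2$ is M-theory on a Klein bottle times a
circle \cite{AKP}, and $\cB_\theta$ is M-theory on a twisted Klein bottle bundle over a circle \cite{MPdF}.

Both flat 3-manifolds are also $T^2$-bundles over a circle, with monodromies $\smat100{-1}$ and $\smat0110$
respectively. When that circle grows, one obtains maximal 9d supergravity, which has no W-bosons. Each branch has
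exactly one boundary point without light roots, so these limits are rows 8 and 9. Growing instead the base of the
twisted Klein bottle bundle gives the 9d Klein bottle theory with a $\Z_2$ holonomy. This must be the only
remaining point of $\cB_\theta$, row 7. As a check, its $\mathfrak{su}_2$ tower in \eqref{eq:rank2towers} has
spacing $2\delta$, as it should for a field that is even under a $\Z_2$ holonomy.

\section{Conclusions and outlook}

We have shown that tadpole cancellation and triviality of the total monodromy already force a configuration of
7-branes and O7$^+$-planes onto one of the four known 8d branches. Brane moves then determine the duality groups,
and loop junctions account for all nine boundary points. Five of them give the known 9d theories. The other four
occur when an O7$^+$ is not absorbed in the limit, and they signal a holonomy around the growing circle.

These results classify the vacua that can be built from the junction rules of \cite{CDLZ}. They do not show that
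every consistent 8d supergravity has such a description, nor do they exclude discrete data invisible to monodromies
and junctions. It would be interesting to extend the analysis to seven dimensions, where further frozen
singularities occur \cite{deBoer,PdF}. The rank $(2,2)$ example suggests that there, too, the duality groups can be
much smaller than the automorphism groups of the charge lattices.

\appendix

\section{Deriving the four branches via charts}\label{app:charts}

In this appendix we show that there are at most $1,1,2$ branches for $k=0,1,2$. We encode the monodromy in a planar
graph by the standard device of pulling back the edges of a tree. Related graphs are the charts of
\cite{KMMW,Orevkov} and the skeletons of \cite{Degtyarev}.

Let $\Sigma$ be the sphere with the branes removed. Two configurations are related by moves exactly when their
monodromy representations of $\pi_1(\Sigma)$ agree up to conjugation and an orientation-preserving homeomorphism
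respecting the brane types. It suffices to work in $PSL(2,\Z)$, since the sign of each local monodromy is fixed by
its trace. There an O7$^+$ is conjugate to $M_{[1,0]}^4$.

The group $PSL(2,\Z)$ acts simply transitively on the oriented edges of the trivalent tree $\cT$ dual to the Farey
tessellation. The stabilizer of a vertex is $\Z_3$, and it rotates the three neighbors. Each $M_{[p,q]}$ preserves
a line in $\cT$ and shifts it by one edge. Followed in the direction of the shift, all these lines turn the same way
at every vertex.

\subsection{Charts and surgery}

A \emph{chart} is a graph on the sphere whose vertices are the branes, together with finitely many disjoint closed
curves in its complement. Ordinary branes have valence 1 and O7$^+$-planes have valence 4. The components of the
complement of the chart are called \emph{regions}. In the universal cover of $\Sigma$, each lifted region is labeled
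by a vertex of $\cT$, subject to three conditions.
\begin{itemize}
\item[(i)] The labeling is equivariant under the monodromy.
\item[(ii)] The two sides of an edge or curve carry adjacent labels.
\item[(iii)] On circling a brane, the labels advance along the line shifted by its monodromy.
\end{itemize}
Every configuration has a chart. Indeed, map the lifts of small circles around the branes equivariantly and
homeomorphically onto the corresponding lines. Since $\cT$ is contractible, this extends to an equivariant map from
the universal cover to $\cT$. Make it transverse to the midpoints of edges, and take their preimage as the chart.
Label every other point by the vertex nearest to its image.

Now walk along a boundary circle of a region, and suppose that this circle consists of sides of edges. At each side
record the pair (near label, far label). The near label $x$ is constant. By (iii), at each corner the far label
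advances to the next neighbor of $x$, always in the same cyclic direction. This has three consequences.
\begin{itemize}
\item[(a)] The monodromy around a boundary circle with $n$ sides rotates the neighbors of $x$ by $n$ steps. If the
region is a disc, then $3\mid n$.
\item[(b)] By sliding the end of an arc along such a circle, we can give it any of the three far labels.
\item[(c)] Crossing an edge swaps the pair, and passing a corner rotates it. Pairs are oriented edges of $\cT$. So the
monodromy in a neighborhood of a connected part of the graph is determined by its embedding and by one initial pair.
\end{itemize}

Suppose that a simple arc in a region joins two different edges or curves, and that the far labels at its two ends
agree. Cut the chart at the two ends, reconnect it along two parallel copies of the arc, and give the band between
them the common far label. Conditions (i)--(iii) are preserved, so this \emph{surgery} gives a new chart for the same
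monodromy.

\subsection{Simplifying a chart}

If there is a closed curve, then some region has both a closed curve and a part of the graph in its boundary. By (b)
we can perform a surgery between them, which merges the curve into an edge. We may therefore assume that there are no
closed curves.

Suppose next that the graph is disconnected, and that a component $G_1$ contains a cycle. Some face of $G_1$ contains
another component. The region adjacent to $G_1$ in that face is then also bounded by a component $G_2\ne G_1$. Since
$G_1$ has at least two faces, the boundary of this face contains an edge $e$ that does not disconnect $G_1$. By (b) we
can perform a surgery between $e$ and an edge of $G_2$. Cutting $e$ leaves $G_1$ connected, and every piece of $G_2$
becomes attached to it. The number of components drops by one.

Repeating this, we reach a graph that is connected or a forest. Its numbers of vertices and edges are
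\begin{equation}
V=24-9k,\qquad E=\tfrac12(24-10k+4k)=12-3k .
\end{equation}
For $k=0,1$ we have $V-E>1$, so the graph is a forest. For $k=2$ we have $V=E$, so it is connected and has exactly one
cycle.

\subsection{At most one O7$^+$-plane}

For $k=0$ the forest consists of twelve single edges. For $k=1$ it consists of five single edges and a star with four
edges. There is only one region. Join a base point in it by disjoint arcs to one side of an edge of each tree. On the
star, choose a left side as seen from the center.

The boundary circles have 2 or 8 sides, and both numbers are prime to 3. By (a), winding each arc around its tree lets
us make all far labels equal. After an overall conjugation, all arcs then end on one standard pair. The union of the
forest and the arcs is a tree containing all branes, and it is unique up to orientation-preserving homeomorphism. By
(c) it determines the monodromy. Hence there is only one branch for each of $k=0,1$.

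\subsection{Two O7$^+$-planes}

The graph has two vertices $O,O'$ of valence 4, four leaves, and two faces, which are discs. By (c) its embedding
determines the branch. If the cycle has length $\ell$ and there are $m$ edges on one side of it, then the face on that
side has $\ell+2m$ sides. By (a) this number is divisible by 3.

If $\ell=1$, the cycle is a loop, say at $O$. Then $O$ also carries one leaf and one edge to $O'$, and $O'$ carries three
leaves. So $m\in\{0,1,4,5\}$, and divisibility forces $m=1$ or $4$. The loop thus separates the leaf of $O$ from $O'$.
Call this graph $\mathsf G_1$.

If $\ell=2$, the cycle passes through $O$ and $O'$, each of which carries two leaves. Divisibility forces $m=2$. Either
both leaves of $O$ lie on one side and both leaves of $O'$ on the other, or each side has one leaf of each. Call these
graphs $\mathsf G_2$ and $\mathsf G_3$. Each of the three graphs is unique up to orientation-preserving homeomorphism.

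Finally, $\mathsf G_2$ has a hexagonal face with consecutive corners $O,\,l_1,\,O,\,l_2,\,O,\,O'$, where $l_1,l_2$ are
leaves. The side from $l_1$ to $O$ and the side from $O$ to $O'$ are three steps apart, so they have the same far label.
Surgery between them replaces these two edges by a loop at $O$ and an edge from $l_1$ to $O'$. The result is connected and
has a loop, so it is $\mathsf G_1$. Hence there are at most two branches, represented by $\mathsf G_1$ and $\mathsf G_3$.

\section{Brane moves and periods}\label{app:periods}

Here we prove \eqref{eq:Gamma}.

\subsubsection*{Moves give isometries of the stated form}

Unfreezing a plane requires a choice of frame, which is unique up to $\pm M_{[1,0]}^n$. The resulting stacks are related
by moves inside the stack. Indeed, the pair $\bB\bC$ has monodromy $-M_{[1,0]}^{-4}$, so carrying it around one $\bA$
conjugates $\bB$ and $\bC$ by $M_{[1,0]}^{\pm1}$ and leaves $\bA$ unchanged. Such moves preserve the root lattice of the
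stack and fix the loops around it.

A closed sequence of frozen moves therefore lifts to a closed sequence of unfrozen moves. Its action $g$ on $L$ preserves
$R$ and restricts to the given action on $\Lambda$. It is induced by an orientation-preserving diffeomorphism of the K3
manifold that fixes the classes of fiber and section. By Donaldson's theorem \cite{Donaldson}, such a diffeomorphism
preserves the orientation of positive 3-planes in homology. Hence $g\in O^+(L)$.

\subsubsection*{Every such isometry comes from moves}

We use the Torelli theorem and the surjectivity of the period map, in the following standard form
\cite{Huybrechts,Shimada}. Every period for $L$ belongs to a marked elliptic K3 surface with section, whose reducible
fibers have root system $\{\alpha\in L:\alpha^2=-2,\ \alpha\cdot\Omega=0\}$. Periods are local coordinates on the space of
such marked surfaces. An isometry matching the periods, fibers, sections and fiber components of two surfaces is induced by
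an isomorphism.

All roots of $\bar R$ lie in $R$. So, away from a locally finite set of hyperplanes in $\cD$, the singular fibers are $k$ of
type $\mathrm I_4^*$, some number $b$ of type II, and $24-10k-2b$ of type $\mathrm I_1$. We claim that $b=0$ generically.

The $j$-function has degree $n=24-6k-2b$ and has $24-9k-2b$ distinct poles. It has at most $b+(n-b)/3$ distinct zeros, and
takes the value 1728 at no more than $n/2$ points. If $N$ is the total number of these points, the Riemann--Hurwitz formula
leaves at most
\begin{equation}
N-n-2\le18-8k-b
\end{equation}
further branch values. These determine the surface up to finitely many choices. For constant $j$, which requires $k=0$ and
$b=12$, there are only nine moduli. Since $\dim\cD=18-8k$, the locus $b>0$ is a proper analytic subset. Its complement
$\cD^\circ$ in the complement of the hyperplanes is thus connected.

A point $\Omega\in\cD^\circ$ defines a configuration with the given $\bar R$. By (I) it lies on the given branch, so we may
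use it as our base configuration. Let $g\in O^+(L)$ preserve $R$. After multiplying by an element of the Weyl group of $R$,
which does not change $g|_\Lambda$, we may assume that $g$ preserves the classes of fiber components.

Join $\Omega$ to $g\Omega$ by a path in $\cD^\circ$. Along it the branes move without colliding, and the surfaces at the two
ends are isomorphic through $g$. The motion followed by this isomorphism is a closed sequence of brane moves. Junctions
represent 2-cycles, and moves act on them by parallel transport. So this sequence, or its reverse, acts as $g|_\Lambda$.
This proves \eqref{eq:Gamma}.

\begin{thebibliography}{99}\small

\bibitem{Vafa} C.~Vafa, \emph{Evidence for F-theory}, hep-th/9602022.

\bibitem{Witten} E.~Witten, \emph{Toroidal compactification without vector structure}, hep-th/9712028.

\bibitem{deBoer} J.~de Boer et al., \emph{Triples, fluxes, and strings}, hep-th/0103170.

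\bibitem{Frozen} L.~Bhardwaj, D.~R.~Morrison, Y.~Tachikawa and A.~Tomasiello, \emph{The frozen phase of F-theory},
arXiv:1805.09070.

\bibitem{HV} Y.~Hamada and C.~Vafa, \emph{8d supergravity, reconstruction of internal geometry and the Swampland},
arXiv:2104.05724.

\bibitem{Junctions} M.~R.~Gaberdiel and B.~Zwiebach, \emph{Exceptional groups from open strings}, hep-th/9709013;
O.~DeWolfe and B.~Zwiebach, \emph{String junctions for arbitrary Lie algebra representations}, hep-th/9804210.

\bibitem{DHIZ} O.~DeWolfe, T.~Hauer, A.~Iqbal and B.~Zwiebach, \emph{Uncovering infinite symmetries on $[p,q]$ 7-branes:
Kac--Moody algebras and beyond}, hep-th/9812209.

\bibitem{CDLZ} M.~Cveti\v{c}, M.~Dierigl, L.~Lin and H.~Y.~Zhang, \emph{One loop to rule them all: eight and nine
dimensional string vacua from junctions}, arXiv:2203.03644.

\bibitem{FGS} M.~Cveti\v{c}, M.~Dierigl, L.~Lin, E.~Torres and H.~Y.~Zhang, \emph{Frozen generalized symmetries},
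arXiv:2410.07318.

\bibitem{PdF} H.~Parra de Freitas, \emph{New supersymmetric string moduli spaces from frozen singularities},
arXiv:2209.03451.

\bibitem{MPdF} M.~Montero and H.~Parra de Freitas, \emph{New supersymmetric string theories from discrete theta angles},
arXiv:2209.03361.

\bibitem{Shimada} I.~Shimada, \emph{Connected components of the moduli of elliptic K3 surfaces}, arXiv:1610.04706.

\bibitem{LLW} S.-J.~Lee, W.~Lerche and T.~Weigand, \emph{Physics of infinite complex structure limits in eight dimensions},
arXiv:2112.08385.

\bibitem{CM} V.~Collazuol and I.~V.~Melnikov, \emph{A twist at infinite distance in the CHL string}, arXiv:2402.01606.

\bibitem{Moishezon} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, with an appendix by
R.~Livn\'e, Lecture Notes in Math.\ 603, Springer (1977).

\bibitem{Orevkov} S.~Yu.~Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of 3-braids}, arXiv:1409.4726.

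\bibitem{Mikhailov} A.~Mikhailov, \emph{Momentum lattice for CHL string}, hep-th/9806030.

\bibitem{CMW} A.~Clingher, A.~Malmendier and B.~Williams, \emph{Orthogonal modular forms and E-string limits for
$U\oplus D_8(-1)$-polarized K3 surfaces}, arXiv:2609.37420.

\bibitem{Sterk} H.~Sterk, \emph{Compactifications of the period space of Enriques surfaces I}, Math.\ Z.\ 207 (1991) 1.

\bibitem{FYY} M.~Fukae, Y.~Yamada and S.-K.~Yang, \emph{Mordell--Weil lattice via string junctions}, hep-th/9909122;
Z.~Guralnik, \emph{String junctions and non-simply connected gauge groups}, hep-th/0102031.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math.\ USSR Izv.\ 14
(1980) 103.

\bibitem{Scattone} F.~Scattone, \emph{On the compactification of moduli spaces for algebraic K3 surfaces}, Mem.\ Amer.\ Math.\
Soc.\ 70 (1987), no.\ 374.

\bibitem{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of
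modular varieties}, J.\ Algebra 322 (2009) 463.

\bibitem{Vinberg} \`E.~B.~Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math.\ USSR Sb.\ 16 (1972) 17;
\emph{Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}, in \emph{Discrete subgroups of Lie groups and
applications to moduli}, Oxford University Press (1975).

\bibitem{AKP} O.~Aharony, Z.~Komargodski and A.~Patir, \emph{The moduli space and M(atrix) theory of 9d $\mathcal N=1$
backgrounds of M/string theory}, arXiv:0706.0514.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press (1990), Chapters 6 and 8.

\bibitem{KMMW} S.~Kamada, Y.~Matsumoto, T.~Matumoto and K.~Waki, \emph{Chart description and a new proof of the classification
theorem of genus one Lefschetz fibrations}, J.\ Math.\ Soc.\ Japan 57 (2005) 537.

\bibitem{Degtyarev} A.~Degtyarev, \emph{Hurwitz equivalence of braid monodromies and extremal elliptic surfaces},
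arXiv:0911.0278.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology 29 (1990) 257.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press (2016).

\end{thebibliography}
\end{document}
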